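\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Surv}{\Omega_{\mathrm{surv}}}
\newcommand{\eps}{\varepsilon}

\title{Supercritical Galton--Watson trees:\\ the growth of the largest common subtree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest number $L_n$ of individuals that a common subtree of two independent supercritical Galton--Watson trees can have in generation $n$. If the first offspring law has all moments and the second has a finite mean, then $L_n$ is almost surely of exact order $\gamma^n$ on joint survival, and a single infinite common subtree attains this order. The rate $\gamma$ equals the growth rate of the first tree if and only if the surviving part of that tree embeds in the second with positive probability. For two Poisson trees of mean $\lambda$ we obtain $\gamma<\lambda$ for every $\lambda>1$, which Ganassali and Massouli\'e had proved for $\lambda$ close to $1$. We also find the asymptotics of $\gamma-1$ as $\lambda\downarrow1$, and show that $\lambda-\gamma$ is of order $(\log\lambda)^{-1/2}$ as $\lambda\to\infty$.
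\end{abstract}

\section{Introduction}

Two populations may have similar genealogies because they are related, or merely by chance. To tell these situations apart one has to know how much similarity chance can produce. For random words this is the longest common subsequence problem of Chv\'atal and Sankoff \cite{CS}. For family trees the corresponding object is the largest common subtree. In the critical case it is thin: Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir \cite{AABDK} showed, under moment conditions, that two critical Galton--Watson trees of size $n$ share a subtree of order $\sqrt n$ and no more. Uniform attachment trees are studied in \cite{BKL}. Two surviving supercritical trees, on the other hand, always share an infinite subtree. This case is among the open problems of \cite[Section 6, item (vii)]{AABDK}.

The supercritical problem arose earlier in the work of Ganassali and Massouli\'e \cite{GM} on the alignment of sparse random graphs. They compare two rooted trees by their \emph{matching weight} $L_n$, the largest possible size of the $n$th generation of a common subtree. For independent Poisson trees of mean $\lambda$, they call its exponential growth rate $\gamma(\lambda)$ the \emph{matching rate}. Their method requires $\gamma(\lambda)<\lambda$, and they proved this for $\lambda$ sufficiently close to $1$ \cite[Theorem 1.1]{GM}. Later work on alignment turned to likelihood ratios \cite{GML}. As far as we know, the inequality has remained open for general $\lambda$, and the exact order of $L_n$ has not been determined for any $\lambda>1$. We settle both questions here.

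Specifically, we take two independent supercritical trees with offspring means $m$ and $m'$, the first of which has all offspring moments. We prove the following.
\begin{itemize}
\item Almost surely on joint survival, $L_n$ is of exact order $\gamma^n$ for a constant $\gamma>1$, and one infinite common subtree attains this order in all generations (Theorems \ref{growth} and \ref{optimal}).
\item We have $\gamma=m$ precisely when the surviving part of the first tree embeds in the second with positive probability. For $m=m'$ this happens only if both trees are deterministic (Theorem \ref{dichotomy}).
\end{itemize}
In particular, $\gamma(\lambda)<\lambda$ for all $\lambda>1$. We can say more at both ends of this range (Theorem \ref{poisson}):
\begin{itemize}
\item As $\eps\downarrow0$ we have $\gamma(1+\eps)-1\sim 2\log 2\;\eps/\log(1/\eps)$. As $\lambda\to\infty$ the gap $\lambda-\gamma(\lambda)$ tends to zero, and its order is $(\log\lambda)^{-1/2}$.
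\end{itemize}

Our first ingredient is a nonlinear matching operator, which takes the place of the mean matrix of a multitype branching process. We bound its iterates in Theorem \ref{norm} through an inequality of the kind used for linear operators by Ionescu Tulcea and Marinescu \cite{IM}, which we derive from a moment inequality of Boucheron, Bousquet, Lugosi and Massart \cite{BBLM}. This yields an eigenfunction and an optimal common subtree. The second ingredient is size-biasing \cite{LPP}, with a trunk that is steered by the eigenfunction as in the multitype constructions of Kurtz, Lyons, Pemantle and Peres \cite{KLPP} and Georgii and Baake \cite{GB}. For large $\lambda$ we use in addition the idea of product quantization; see Luschgy and Pag\`es \cite{LP}.

Section \ref{sec:model} fixes the setting, and the results are stated in Section \ref{sec:results}. The optimal subtree and its trunk are introduced in Section \ref{sec:trunk}. All remaining proofs are given in Section \ref{sec:proofs}.

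\section{The two trees and basic facts}\label{sec:model}

Let $T$ and $T'$ be independent Galton--Watson trees, with the children of each vertex ordered. We denote the offspring numbers of their roots by $\xi$ and $\xi'$, and assume throughout that
\begin{equation}\label{ass}
m:=\E\xi>1,\qquad 1<m':=\E\xi'<\infty,\qquad \E\xi^p<\infty\ \text{ for all }p\ge1 .
\end{equation}
For a vertex $u$ we write $|u|$ for its generation, $d_u$ for its number of children, and $T_u$ (or $T'_u$) for its descendant tree. The generation sizes are $Z_n$ and $Z_n'$, and $\cF_n$ is generated by generations $0,\dots,n$ of both trees. Given $\cF_n$, the descendant trees rooted in generation $n$ are independent copies of $T$ and $T'$. For a function $f$ of $(T,T')$ we put $f_{uv}=f(T_u,T'_v)$, and $\|f\|_p$ denotes its $L^p$-norm. Let $\Surv$ be the event that both trees are infinite.

We need two classical facts \cite[Sections I.10 and I.12]{AN}. First, the limits $W=\lim Z_n/m^n$ and $W'=\lim Z'_n/(m')^n$ exist, are integrable, and satisfy $m^nW=\sum_{|u|=n}W(T_u)$ and the analogous identity for $W'$. By the Kesten--Stigum theorem, $\E W=1$, and $W>0$ almost surely when $T$ is infinite. Second, the vertices of $T$ with an infinite line of descent form its \emph{skeleton} $T^\infty$. Given that $T$ is infinite, this is a Galton--Watson tree with mean $m$ and no leaves.

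A \emph{common subtree} is a set $S$ of pairs $(u,v)\in T\times T'$ with $|u|=|v|$ which is closed under passing to the pair of parents, and in which no vertex is used twice. Its $n$th generation $S_n$ is called an \emph{$n$-matching}, and
\[
L_n=\max_S|S_n| .
\]
For measurable $f\ge0$ we define the \emph{matching operator} by
\[
\Phi f=\max_S\sum_{(u,v)\in S_1}f_{uv}.
\]
Below distinct pairs of $S_1$ the subtree can be chosen separately. Hence $\Phi^nf=\max_S\sum_{S_n}f_{uv}$, and $L_n=\Phi^n1$. The operator $\Phi$ is monotone, positively homogeneous and subadditive, so that $|\Phi f-\Phi g|\le\Phi|f-g|$. Using an $\cF_n$-measurable $n$-matching of size $L_n$, we see that
\begin{equation}\label{jensen}
\E(\Phi^nf\mid\cF_n)\ge L_n\,\E f .
\end{equation}
The means $a_n=\E L_n$ therefore satisfy $a_{n+k}\ge a_na_k$, and the limit
\[
\gamma:=\lim_{n\to\infty}a_n^{1/n}=\sup_{n\ge1} a_n^{1/n}\le\min(m,m')
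\]
exists. On $\Surv$ we may always pair the $i$th skeleton child of $u$ with the $i$th skeleton child of $v$, as long as both exist. This gives a common subtree which is a Galton--Watson tree without leaves and with mean larger than $1$. Thus $\gamma>1$, and $L_n\to\infty$ almost surely on $\Surv$.

\section{Results}\label{sec:results}

Supermultiplicativity gives $a_n\le\gamma^n$, but it allows a subexponential correction in the other direction. Our first theorem shows that there is none.

\begin{thm}[Purely exponential growth]\label{growth}
There is a function $h\ge0$ with finite moments of all orders such that
\begin{equation}\label{eigen}
\E h=1,\qquad \Phi h=\gamma h\ \text{ and }\ \{h>0\}=\Surv\ \text{ almost surely}.
\end{equation}
Moreover, there is a constant $c>0$ such that $c\gamma^n\le\E L_n\le\gamma^n$ for all $n$, and
\[
c\,h\le\liminf_{n\to\infty}\frac{L_n}{\gamma^n}\le\limsup_{n\to\infty}\frac{L_n}{\gamma^n}\le h\quad\text{almost surely}.
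\]
\end{thm}

The subtrees that realize $L_n$ for different $n$ need not be nested. One may also forget the roots and count all vertices, as in \cite{AABDK}. Let $U_n$ be the largest number of vertices of an unrooted tree which is isomorphic to a subgraph of generations $0,\dots,n$ of each of $T$ and $T'$. Neither nesting nor unrooting changes the order of growth.

\begin{thm}[Infinite and unrooted common subtrees]\label{optimal}
Almost surely on $\Surv$:

{\rm(a)} There is a common subtree $S^*$ without leaves such that $\liminf_n|S^*_n|/\gamma^n\ge c\,h$.

{\rm(b)} We have $0<\liminf_n U_n/\gamma^n\le\limsup_n U_n/\gamma^n<\infty$.
\end{thm}

We ask next when the trivial bound $\gamma\le m$ is attained. It turns out that either the entire skeleton can be matched, or an exponentially growing factor is lost.

\begin{thm}[Embedding or exponential loss]\label{dichotomy}
{\rm(a)} We have $\gamma=m$ if and only if, with positive probability, $T$ is infinite and $T^\infty$ has a root-preserving embedding in $T'$.

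{\rm(b)} If $m=m'$, then $\gamma<m$ unless $\xi=\xi'=m$ almost surely.
\end{thm}

Both alternatives in (a) occur. For instance, if $\xi\equiv2$ then $\gamma=2$ exactly when $T'$ contains a binary tree with positive probability, a property characterized by Pakes and Dekking \cite{PD}.

Finally, let $\gamma(\lambda)$ be the value of $\gamma$ when $\xi$ and $\xi'$ are both Poisson with mean $\lambda>1$. Theorem \ref{dichotomy}(b) gives $1<\gamma(\lambda)<\lambda$.

\begin{thm}[The Poisson matching rate]\label{poisson}
{\rm(a)} As $\eps\downarrow0$,
\[
\gamma(1+\eps)=1+\big(2\log2+o(1)\big)\frac{\eps}{\log(1/\eps)} .
\]

{\rm(b)} There are constants $0<c_1<c_2<\infty$ such that, for all sufficiently large $\lambda$,
\[
\frac{c_1}{\sqrt{\log\lambda}}\le\lambda-\gamma(\lambda)\le\frac{c_2}{\sqrt{\log\lambda}} .
\]
\end{thm}

\begin{rem}
(a) In \cite{GM} the matching rate is defined through exponential tail bounds for $L_n$. Lemma \ref{tails} below shows that this gives the same number $\gamma(\lambda)$. In the correlated model of \cite{GM} the two trees share a Poisson tree of mean $\lambda s$. This shared tree has a larger growth rate than chance can produce precisely when $\gamma(\lambda)/\lambda<s\le1$. By our results this window is never empty, but for large $\lambda$ its width is only of order $1/(\lambda\sqrt{\log\lambda})$.

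(b) Matching children without looking ahead gives the rate $\E\min(\xi,\xi')$, which falls short of $\lambda$ by order $\sqrt\lambda$. To do better one matches individuals with nearly the same number of children and, among those, individuals whose children have similar empirical offspring distributions. These distributions fluctuate like Brownian bridges, and $b$ Brownian bridges can be matched to $b$ others at an average distance of order $(\log b)^{-1/2}$. This is the origin of the logarithm in Theorem \ref{poisson}(b).

(c) We do not prove that $L_n/\gamma^n$ converges, and we have no closed formula for $\gamma(\lambda)$.
\end{rem}

\section{Size-biasing of the optimal subtree}\label{sec:trunk}

Fix a number $p$ so large that
\begin{equation}\label{theta}
\theta:=(mm')^{1/p}<\gamma .
\end{equation}
Necessarily $p>2$. The following estimate complements \eqref{jensen}. It says that an optimal matching cannot concentrate on a rare class of pairs, although it is chosen with knowledge of both trees.

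\begin{thm}\label{norm}
There is a constant $C_0<\infty$ such that $\|\Phi^nf\|_p\le C_0\,a_n\|f\|_p$ for all $n\ge0$ and all $f\ge0$.
\end{thm}

We prove this in Section \ref{sub:norm}. As a first consequence, $a_{jn}\le\|\Phi^{jn}1\|_p\le(C_0a_n)^j$ for all $j$, whence
\begin{equation}\label{pure}
\gamma^n/C_0\le a_n\le\gamma^n .
\end{equation}
In Section \ref{sub:lln} we deduce that \eqref{eigen} has a solution $h$.

Given such an $h$, we construct the \emph{optimal subtree} $S^*$. If $h=0$ it is empty. Otherwise we start from the pair of roots. Whenever $(u,v)\in S^*$, we match the children of $u$ with those of $v$ so as to maximize $\sum h_{xy}$, breaking ties by a fixed rule, and add the matched pairs $(x,y)$ with $h_{xy}>0$ to $S^*$. By \eqref{eigen} the maximum is $\gamma h_{uv}>0$. Hence $S^*$ has no leaves, it uses only skeleton vertices, and
\begin{equation}\label{flow}
\sum_{(u,v)\in S^*_n}h_{uv}=\gamma^n h\quad\text{for all }n .
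\end{equation}

Now let $(T,T')$ have the size-biased law with density $h$ relative to $\PP$. Given the trees, we select a \emph{trunk} $(\zeta_n)_{n\ge0}$ in $S^*$ which starts at the root and moves from $(u,v)$ to its child $(x,y)$ with probability $h_{xy}/(\gamma h_{uv})$. This is the selection rule of \cite{KLPP,GB}, where the type of a pair is now its pair of descendant trees. Write $\widehat\PP$ for the joint law. Given the trees, $\zeta_n$ equals $(u,v)\in S^*_n$ with probability $\gamma^{-n}h_{uv}/h$. Therefore
\begin{equation}\label{trunk}
\widehat\E f_{\zeta_n}=\gamma^{-n}\,\E\sum_{(u,v)\in S^*_n}h_{uv}f_{uv}\quad\text{for all }f\ge0 .
\end{equation}
The sum is at most $\Phi^n(hf)$. So Theorem \ref{norm} gives the bound
\begin{equation}\label{ac}
\widehat\E f_{\zeta_n}\le C_0\|hf\|_p\quad\text{for all }n .
\end{equation}
Any property that the trunk sees with probability bounded away from zero must thus have a definite probability for two independent trees. This is the key to Theorem \ref{dichotomy}.

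\section{Proofs}\label{sec:proofs}

\subsection{Bounding the matching operator}\label{sub:norm}

We use the following form of \cite[Theorem 2]{BBLM}. Let $Y$ be an integrable function of finitely many independent variables, let $Y^{(i)}$ arise by resampling the $i$th of them, and let $V$ be the conditional expectation of $\sum_i(Y-Y^{(i)})_+^2$ given the original variables. Then
\begin{equation}\label{bblm}
\|(Y-\E Y)_+^2\|_p\le6p\,\|V\|_p\quad\text{for all }p\ge1 .
\end{equation}

\begin{lem}\label{split}
For any $p\ge1$, $k\ge1$ and $0\le f\in L^p$ there is some $g\ge0$ with
\[
\Phi^kf\le2\,\E(\Phi^kf\mid\cF_k)+g,\qquad\|g\|_p\le24p\,(mm')^{k/p}\|f\|_p .
\]
\end{lem}

\begin{proof}
Given $\cF_k$, the variable $Y=(\Phi^kf)^{1/2}$ is a function of the independent trees rooted in generation $k$. Let $M$ be an optimal $k$-matching and $f^*=\max_{|u|=|v|=k}f_{uv}$. Resampling $T_u$ or $T'_v$ for a pair $(u,v)\in M$ lowers $Y^2$ by at most $f_{uv}$, and hence $Y$ by at most $f_{uv}/Y$ when $Y>0$. Resampling any other tree cannot lower $Y$. Thus
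\[
V\le2Y^{-2}\sum_{(u,v)\in M}f_{uv}^2\le2f^*
\]
if $Y>0$, while $V=0$ otherwise. Put $g=2\big(Y-\E(Y\mid\cF_k)\big)_+^2$. Then $Y^2\le2\E(Y^2\mid\cF_k)+g$. Applying \eqref{bblm} conditionally on $\cF_k$ and integrating the $p$th powers, we get $\|g\|_p\le24p\|f^*\|_p$. Finally, $\E(f^*)^p\le\E\sum_{u,v}f_{uv}^p=(mm')^k\|f\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
With sums ranging over generation $k$, we have $\Phi^kf\le\sum_{u,v}f_{uv}$ and $\Phi^kf\le\sum_u(\sum_vf_{uv}^p)^{1/p}$. Using the first bound when $Z_kZ_k'\le K$ and the second otherwise, we find
\[
\E(\Phi^kf\mid\cF_k)\le K\|f\|_1+Z_k(Z_k')^{1/p}\,I\{Z_kZ_k'>K\}\,\|f\|_p .
\]
By \eqref{theta} we can fix $k$ with $24p\,\theta^k\le a_k/4$. Since $Z_k(Z_k')^{1/p}\in L^p$ by \eqref{ass}, we can then fix $K$ so that the last term has $L^p$-norm at most $a_k\|f\|_p/8$. Lemma \ref{split} now provides, for each $0\le f\in L^p$, some $g\ge0$ with
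\begin{equation}\label{LY}
\Phi^kf\le2K\|f\|_1+g,\qquad\|g\|_p\le\tfrac12a_k\|f\|_p .
\end{equation}

Let $B_n=\|L_n\|_p$ and $A_n=\sup\{\|\Phi^nf\|_p: f\ge0,\ \|f\|_p\le1\}$. These numbers are finite because $(\Phi^nf)^p\le Z_n^{p-1}\sum_{|u|=|v|=n}f_{uv}^p$. Taking $f=L_n$ in \eqref{LY} and dividing by $a_{n+k}\ge a_ka_n$ gives
\[
\frac{B_{n+k}}{a_{n+k}}\le\frac{2K}{a_k}+\frac12\,\frac{B_n}{a_n},
\]
so $B_n/a_n$ is bounded. Next, applying $\Phi^n$ to \eqref{LY} gives $\Phi^{n+k}f\le2K\|f\|_pL_n+\Phi^ng$, and therefore
\[
\frac{A_{n+k}}{a_{n+k}}\le\frac{2K}{a_k}\,\frac{B_n}{a_n}+\frac12\,\frac{A_n}{a_n}.
\]
Hence $A_n/a_n$ is bounded as well.
\end{proof}

\subsection{Almost-sure bounds for sums over matchings}\label{sub:lln}

Put $\Psi=\Phi/\gamma$. By Theorem \ref{norm}, $\|\Psi^nf\|_p\le C_0\|f\|_p$ for all $n$, and $\Psi$ is continuous on the nonnegative functions in $L^p$.

\begin{lem}\label{lln}
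There is a solution $0\le h\in L^p$ of \eqref{eigen}. It satisfies $L_n/\gamma^n\le\E(h\mid\cF_n)$, and there is a constant $C_1$ such that, for every $0\le f\in L^p$,
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\Psi^nf\le C_1\|f\|_p\,h\quad\text{almost surely}.
\end{equation}
\end{lem}

\begin{proof}
The averages $g_N=N^{-1}\sum_{n=0}^{N-1}\Psi^n1$ are bounded in $L^p$, have mean at least $1/C_0$ by \eqref{pure}, and satisfy $\Psi g_N\le g_N+N^{-1}\Psi^N1$. By weak compactness and Mazur's lemma, suitable convex combinations of $g_N,g_{N+1},\dots$ converge in $L^p$ to some $g\ge0$ as $N\to\infty$. Convexity and continuity of $\Psi$ give $\Psi g\le g$. Thus $\Psi^ng$ decreases to a fixed point of $\Psi$. Its mean is at least $\E g/C_0>0$ by \eqref{jensen} and \eqref{pure}. Normalizing it, we obtain $h$ with $\Psi h=h$ and $\E h=1$.

Off $\Surv$ we have $h=\Psi^nh=0$ for large $n$. If $h=0$, then $h_{uv}=0$ for all pairs of any $n$-matching. Hence $\PP(h=0\mid\cF_n)\le\PP(h=0)^{L_n}$, which tends to $0$ on $\Surv$. This proves \eqref{eigen}. The inequality $L_n/\gamma^n\le\E(h\mid\cF_n)$ is \eqref{jensen} for $f=h$. By martingale convergence and Doob's inequality it implies
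\begin{equation}\label{star}
\limsup_{n\to\infty}\Psi^n1\le h,\qquad L^*:=\sup_n\Psi^n1\in L^p .
\end{equation}

Starting from $f^{(0)}=f$, we use \eqref{LY} repeatedly to find $f^{(i)}\ge0$ with $\|f^{(i)}\|_p\le2^{-i}\|f\|_p$ and $\Psi^kf^{(i)}\le2K\|f^{(i)}\|_p+f^{(i+1)}$. For $n=jk+r$ with $0\le r<k$ this yields
\[
\Psi^nf\le2K\|f\|_p\sum_{i=1}^j2^{1-i}\,\Psi^{n-ik}1+\Psi^rf^{(j)} .
\]
The last term tends to $0$ almost surely, since its norms are summable. Together with \eqref{star} this gives \eqref{limsup} with $C_1=4K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{growth} and \ref{optimal}]
The bounds on $\E L_n$ are \eqref{pure}, and the upper bound on $L_n$ is in \eqref{star}. Choose $H$ so large that $f=hI\{h>H\}$ satisfies $C_1\|f\|_p\le1/2$. By \eqref{flow},
\[
h\le H\,|S^*_n|/\gamma^n+\Psi^nf .
\]
So \eqref{limsup} gives $\liminf_n|S_n^*|/\gamma^n\ge h/(2H)$. This proves Theorem \ref{optimal}(a) and the lower bound on $L_n$. Since Theorem \ref{norm} holds for all large $p$, this lower bound and Fatou's lemma show that $h$ has all moments.

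Clearly $U_n\ge L_n$. For the converse, let a tree $R$ be embedded in generations $0,\dots,n$ of both trees. Let $x$ and $y$ be the vertices of $R$ whose images are closest to the root of $T$ and of $T'$, respectively. Remove the edges of the path from $x$ to $y$. Each vertex of this path, with images $u\in T$ and $v\in T'$ say, is then the root of a component. This component is a common subtree of $T_u$ and $T'_v$ of height at most $n-\max(|u|,|v|)$. The generations $|u|$ are distinct along the path, and so
\[
\sup_n\frac{U_n}{\gamma^n}\le\frac{\gamma}{\gamma-1}\sum_{k,l\ge0}\gamma^{-\max(k,l)}\max_{|u|=k,\,|v|=l}L^*_{uv}.
\]
The last maximum has mean at most $\theta^{\max(k,l)}\|L^*\|_p$. The series is therefore finite almost surely by \eqref{theta}.
\end{proof}

\subsection{Application of the trunk}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If $T$ is infinite and $T^\infty$ embeds in $T'$, then $L_n$ is at least the size of the $n$th generation of $T^\infty$, which grows at rate $m$. If this has positive probability, Theorem \ref{growth} gives $\gamma=m$.

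Suppose conversely that $\gamma=m$. We put $F=W$ in case (a), and $F=W+W'$ in case (b). In the latter case $Z'_n\ge L_n$ implies $W'\ge ch$, so that $W'>0$ almost surely when $T'$ is infinite. Give a vertex $u$ of $T$ the weight $m^{-|u|}W(T_u)$, and in case (b) weight $T'$ in the same way. Each generation then has total weight $F$, and
\[
D^j:=F-\Psi^jF\ge0
\]
is the least weight that a $j$-matching leaves unmatched in generation $j$. It increases with $j$, because $\Psi F\le F$.

Let $F_n=m^{-n}\sum_{S^*_n}F_{uv}\le F$. The descendants in $S^*_{n+j}$ of a pair $(u,v)\in S^*_n$ form a $j$-matching of $T_u$ and $T'_v$. Hence $m^{-n}\sum_{S^*_n}D^j_{uv}\le F_n-F_{n+j}$. Summing over $n$ and using \eqref{trunk}, we obtain
\[
\sum_{n\ge0}\widehat\E\big(D^j_{\zeta_n}/h_{\zeta_n}\big)\le j\,\E F<\infty .
\]
Thus $\widehat\PP(D^j_{\zeta_n}\le\eta h_{\zeta_n})\to1$ for each $\eta>0$, and \eqref{ac} yields $\|hI\{D^j\le\eta h\}\|_p\ge1/C_0$. This bound does not depend on $\eta$ or $j$. Letting $\eta\downarrow0$ and then $j\to\infty$, we find that with positive probability $h>0$ and $D^j=0$ for all $j$.

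On this event there is, for each $j$, a common subtree which uses all vertices of positive weight up to generation $j$. By K\"onig's lemma a single common subtree does so for all $j$. It contains all of $T^\infty$, which proves (a).

In case (b) it contains both skeletons. An infinite line of descent can only be matched with an infinite line, so the skeletons are isomorphic. By independence, the law of the isomorphism class of $T^\infty$, given survival, has an atom. Let $\alpha$ be the largest mass of an atom, and suppose it is attained at a tree $\tau$ whose root has $d$ children. Given that the root of $T^\infty$ has $d$ children, and given the first $d-1$ descendant trees, at most one class for the last descendant tree produces $\tau$. Therefore $\alpha\le\pi_d\,\alpha$, where $\pi$ is the offspring law of the skeleton. So $\pi_d=1$ and $d=m>1$. If $\PP(\xi=0)$ were positive, $\pi_1$ would be positive too. Hence $T=T^\infty$ and $\xi=m$. The same argument applies to $\xi'$.
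\end{proof}

\subsection{Poisson trees: tails and the nearly critical case}

From now on both offspring laws are Poisson with mean $\lambda$. Their $k$th factorial moment is $\lambda^k$. The letters $c$ and $C$ denote positive constants that do not depend on $\lambda$ and may change from line to line.

\begin{lem}\label{tails}
For each $\lambda>1$ there is some $s>0$ such that $\E\exp(sL_n/\gamma^n)\le2$ for all $n$.
\end{lem}

\begin{proof}
For $g\ge0$, expanding the product over an optimal matching shows that $e^{\Phi g}\le\sum_M\prod_{(u,v)\in M}(e^{g_{uv}}-1)$, where $M$ runs over all $1$-matchings. The expected number of those with $k$ pairs is $\lambda^{2k}/k!$. Hence $\E e^{\Phi g}\le\exp\big(\lambda^2\,\E(e^g-1)\big)$.

Put $f_n=L_n/\gamma^n$, and fix $1<r<\gamma$ with conjugate exponent $r'$. Suppose that $\E e^{sf_n}\le2$, and let $g=rs(f_n-K)_+/\gamma$. Since $\E f_n\le1$, H\"older's inequality gives $\E(e^g-1)\le\E(e^{rsf_n/\gamma};f_n>K)\le2K^{r/\gamma-1}$. As $\gamma f_{n+1}\le K\xi+\Phi\big((f_n-K)_+\big)$, we get
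\[
\E e^{sf_{n+1}}\le\big(\E e^{r'sK\xi}\big)^{1/r'}\exp\big(2\lambda^2K^{r/\gamma-1}\big).
\]
This is at most $2$ if we first choose $K$ large and then $s\le\log2$ small. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}(a)]
Let $\lambda=1+\eps$ and $t_\eps=\log(1/\eps)/(2\eps)$. We have to show that $\log\gamma\sim(\log2)/t_\eps$. The survival probability $q=1-e^{-\lambda q}$ satisfies $q\sim2\eps$. The offspring law of the skeleton is Poisson with mean $\lambda q$, conditioned to be positive. So a skeleton vertex has two or more skeleton children with probability $\rho\sim\eps$.

\emph{Lower bound.} Condition on $\Surv$. Let $\tau$ be the first $n\ge1$ such that both skeletons contain a branching vertex in generation $n-1$. Match two such vertices, match two children of each, and repeat below both new pairs. We obtain a common subtree which is a binary tree with independent branch lengths $\tau_i$ distributed as $\tau$. Thus $a_n\ge q^22^j\,\PP(\tau_1+\dots+\tau_j\le n)$, and the law of large numbers gives $\log\gamma\ge(\log2)/\E\tau$.

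A skeleton generation of size $i$ is followed by a larger one with probability $r_i=1-(1-\rho)^i\ge i\rho/(1+i\rho)$. The time needed to reach size $N=\lceil\eps^{-1/2}\rceil$ is therefore dominated by a sum of independent geometric variables with means $1/r_i$, $i<N$. This sum has mean at most $N+(1+\log N)/\rho\sim t_\eps$ and variance $O(\eps^{-2})$. So the expected time until both skeletons have reached size $N$ is at most $(1+o(1))t_\eps$. After that, both branch in any given generation with conditional probability at least $r_N^2\sim\eps$. Hence $\E\tau\le(1+o(1))t_\eps$.

\emph{Upper bound.} Fix $0<\eta<1$ and put $t=\lfloor(1-\eta)t_\eps\rfloor$. For a finite rooted tree $R$, let $\ell(R)$ be its number of edges and $b(R)+1$ its number of leaves. The \emph{excess} of a rooted tree is
\[
\Gamma=\sup_R\big[t\,b(R)-\ell(R)\big]\ge0,
\]
where $R$ runs over its finite subtrees containing the root.

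We claim that $S^*$ has finite excess almost surely on $\Surv$ when $\eps$ is small. It suffices to consider trees $R$ with $b=b(R)\ge1$ and $\ell(R)\le tb$ in which every leaf has a sibling, since deleting a leaf without siblings lowers $\ell$ and preserves $b$. Such a tree arises from a tree with at most $2b+1$ vertices by inserting a path above each of its at most $b$ branching vertices. There are thus at most $4^{2b+1}\binom{tb+b}{b}\le(Ct)^b$ of them. The expected number of root-preserving embeddings of $R$ in $T^\infty$ is $\lambda^{\ell(R)}q^{b+1}$. The probability that $S^*$ contains one of these trees is therefore at most $(Ct\,q^2\lambda^{2t})^b$. As $t\,q^2\lambda^{2t}=O(\eps^\eta\log(1/\eps))$, the claim follows from the Borel--Cantelli lemma.

Next, a tree of excess $\Gamma$ has at most $2^{(\Gamma+n)/(t-1)}$ vertices in generation $n$. This is clear for $n=0$. If the root has $d\ge1$ children, whose descendant trees have excesses $\Gamma_1,\dots,\Gamma_d$, then joining subtrees of these at the root shows that $\Gamma\ge\sum_i\Gamma_i+(t-1)(d-1)-1$. By induction, generation $n$ has size at most
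\[
\sum_{i=1}^d2^{(\Gamma_i+n-1)/(t-1)}\le2^{d-1}\,2^{(\sum_i\Gamma_i+n-1)/(t-1)}\le2^{(\Gamma+n)/(t-1)} .
\]
Theorem \ref{optimal}(a) now gives $\log\gamma\le(\log2)/(t-1)$. Since $\eta$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Poisson trees with large mean}

The \emph{profile} of a finite list of nonnegative integers is the sequence $x=(x_r)_{r\ge1}$, where $x_r$ counts the entries that are at least $r$. Its $\ell^1$-norm $|x|_1$ is the sum of the entries. If entries of two lists with profiles $x$ and $y$ are paired, the sum of the minima of the pairs is at most
\begin{equation}\label{sort}
\sum_{r\ge1}\min(x_r,y_r)=\tfrac12\big(|x|_1+|y|_1-|x-y|_1\big),
\end{equation}
with equality when both lists are paired in decreasing order.

\begin{proof}[Proof of the lower bound in Theorem \ref{poisson}(b)]
Let $\lambda$ be large. We first need a version of Theorem \ref{norm} with an explicit constant. We have $\E(\Phi f\mid\cF_1)\le\xi\xi'\|f\|_4$ and $\|(\xi\xi'-4\lambda^2)_+\|_4\le1$. So Lemma \ref{split} with $k=1$ and $p=4$ gives $\Phi f\le8\lambda^2\|f\|_4+g$ with $\|g\|_4\le\lambda\|f\|_4/4$. Since $a_{n+1}\ge a_1a_n\ge\lambda a_n/2$, induction on $n$ yields
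\begin{equation}\label{explicit}
\E\Phi^nf\le32\lambda\,a_n\|f\|_4 .
\end{equation}

Second, $W$ is concentrated. The functions $\varphi_n(s)=\E\exp(sZ_n/\lambda^n)$ satisfy $\varphi_{n+1}(s)=\exp(\lambda\varphi_n(s/\lambda)-\lambda)$. For $\lambda\ge10$ and $|s|\le1$ we have $\exp(s+2s^2/\lambda)\le1+s+2s^2$. By induction, $\varphi_n(s)\le\exp(s+2s^2/\lambda)$ for $|s|\le\lambda$. Fatou's lemma and the choices $s=1$ and $s=\pm\lambda/8$ give
\begin{equation}\label{conc}
\|W\|_8\le C,\qquad\PP(|W-1|>1/2)\le2e^{-\lambda/32}.
\end{equation}

Third, we estimate the number $\Delta=Z_2+Z_2'-2L_2$ of vertices that must remain unmatched in generation $2$. By \eqref{sort}, $\Delta=|x-y|_1$, where $x$ and $y$ are the profiles of the offspring numbers in generation $1$ of the two trees. Let $J=\lceil20\log\lambda\rceil$, $\ell=\lfloor\sqrt\lambda/(J+1)\rfloor$ and $\sigma=\sqrt{\lambda/J}$. For $0\le a<\ell$, let $Y^a_1,\dots,Y^a_J$ be the increments of $x_r-y_r$ along the progression $r=\lceil\lambda\rceil+a+j\ell$, $0\le j\le J$. These progressions are disjoint, so $\sum_j|Y^a_j|\le2\Delta/\ell$ for some $a$.

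For fixed $a$ the $Y^a_j$ are independent, and each is a difference of two independent Poisson variables with mean at least $c\sigma^2$. Their point probabilities are thus at most $C/\sigma$. For a suitable constant $K$ it follows that $\E\exp(-K|Y^a_j|/\sigma)\le C(1/\sigma+2/K)\le1/e$. Markov's inequality gives $\PP\big(\sum_j|Y^a_j|\le J\sigma/(2K)\big)\le e^{-J/2}$. Since $\ell J\sigma$ is of order $\lambda/\sqrt{\log\lambda}$, there is a constant $\kappa>0$ such that
\begin{equation}\label{ball}
\PP(\Delta<8\delta)\le\ell e^{-J/2}\le\lambda^{-9},\qquad\text{where }\delta=\kappa\lambda/\sqrt{\log\lambda}.
\end{equation}

Now put $F=W+W'$. Let $G$ be the event that $F\le4$, that $\Delta\ge8\delta$, and that all the variables $W(T_u)$ and $W'(T'_v)$ of generation $2$ are at least $1/2$. These variables sum to $\lambda^2F$, and each $2$-matching omits at least $\Delta$ of them. Therefore
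\[
\Phi^2F\le(\lambda^2-\delta)F+\delta F\,I_{G^c}.
\]
By \eqref{conc} and \eqref{ball}, $\|FI_{G^c}\|_4\le\|F\|_8\,\PP(G^c)^{1/8}=O(\lambda^{-9/8})$. We apply $\Phi^n$, and use \eqref{explicit} together with the bound $2a_n\le\E\Phi^nF$ from \eqref{jensen}. For large $\lambda$ this gives
\[
\E\Phi^{n+2}F\le(\lambda^2-\delta/2)\,\E\Phi^nF .
\]
Hence $\gamma^2\le\lambda^2-\delta/2$, and so $\lambda-\gamma\ge\delta/(4\lambda)=\kappa/(4\sqrt{\log\lambda})$.
\end{proof}

For the opposite bound we construct a common subtree. The construction rests on the following estimate for matching profiles.

\begin{lem}\label{quant}
Let $\lambda\ge1$ and $b,d\ge1$. Let $x^1,\dots,x^b,y^1,\dots,y^b$ be independent, each being the profile of $d$ independent Poisson variables with mean $\lambda$. Then, with the minimum taken over all permutations,
\[
\E\min_\pi\sum_{i=1}^b|x^i-y^{\pi(i)}|_1\le C\,b\sqrt{\frac{\lambda d}{\log(b+1)}} .
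\]
\end{lem}

\begin{proof}
Let $\ell$ be the power of $2$ with $\sqrt\lambda\le\ell<2\sqrt\lambda$, and call $[a\ell,(a+1)\ell)$ the $a$th window, $a\ge0$. Put $x_0=d$, and write $x(Q)$ for the number of entries in a dyadic interval $Q$. For $r$ in the $a$th window, the binary expansion of $r-a\ell$ expresses $x_{a\ell}-x_r$ as a sum of terms $x(Q)$. Each $Q$ is used for at most $|Q|$ values of $r$. Thus
\[
|x-y|_1\le\sum_j|Y_j(x)-Y_j(y)|,
\]
where the $Y_j$ enumerate the variables $\ell x_{a\ell}$ and $|Q|\,x(Q)$ with $1\le|Q|<\ell$, centred at their means.

Tilting the Poisson law by $e^{\pm r/\sqrt\lambda}$ shows that $\PP(\xi=r)\le C\lambda^{-1/2}e^{-|r-\lambda|/\sqrt\lambda}$. For the $2^i$ intervals of length $2^{-i}\ell$ in the $a$th window, the standard deviation of $Y_j$ is therefore at most
\[
C\sqrt{\lambda d}\;2^{-3i/2}\,e^{-|a-\lambda/\ell|/2}.
\]
The same bound, with $i=0$, holds for $\ell x_{a\ell}$. For any $s>0$, at most $Cs^{-2/3}$ of these bounds exceed $s\sqrt{\lambda d}$. After reordering the $Y_j$ and dividing them by $C\sqrt{\lambda d}$, we may thus assume that $\E Y_j^2\le j^{-3}$.

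Let $J=\lceil\frac1{10}\log(b+1)\rceil$. For $j\le J$ put $n_j=\lceil J/j\rceil$, and define $\widetilde Y_j$ by replacing $j^{3/2}Y_j$ with the nearest multiple of $1/n_j$ in $[-n_j,n_j]$. Then $\E|Y_j-\widetilde Y_j|\le2j^{-3/2}/n_j$. For $j>J$ put $\widetilde Y_j=0$. It follows that $\E|Y-\widetilde Y|_1\le6/\sqrt J$ and $|\widetilde Y|_1\le3J$. Moreover, the number of possible values of $\widetilde Y$ is at most $\prod_{j\le J}12(J/j)^2\le e^{5J}$.

Match profiles with equal values of $\widetilde Y$ as far as possible, and match the others arbitrarily. If $p_z$ is the probability of the value $z$, the expected number of pairs of the second kind is at most $\frac12\sum_z\sqrt{2bp_z}\le\sqrt{be^{5J}}$. The expected total cost is therefore at most
\[
12b/\sqrt J+6J\sqrt{be^{5J}}\le Cb/\sqrt{\log(b+1)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{poisson}(b)]
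We build a common subtree $S$ from \emph{blocks}. A block of shape $(b,d)$ consists of $b$ vertices of each tree, all in the same generation, such that $\min(d_u,d_v)=d$ for each of its vertices $u\in T$ and $v\in T'$. The two roots form the only block of generation $0$.

Suppose the blocks of generation $k$ are given. In a block of shape $(b,d)$ we retain the first $d$ children of every vertex, and attach to this vertex the profile of their offspring numbers. We then match the vertices of the block so as to minimize the total $\ell^1$-distance of the profiles. This defines $S_k$. For each pair in $S_k$ we list the retained children on both sides by decreasing offspring number. The vertices in those positions where the two lists show a given pair $(r,r')$ of offspring numbers form a block of generation $k+1$. Every matching within such a block is compatible with $S_k$.

The blocks of generation $k$ and the retained children are $\cF_{k+1}$-measurable. Given $\cF_{k+1}$, the offspring numbers of these children are independent Poisson variables. Let $\sum$ denote summation over the blocks of generation $k$, so that $\sum b=|S_k|$ and $\sum bd=|S_{k+1}|$, and put $s_k=\E|S_k|$. Then \eqref{sort}, Lemma \ref{quant} and the Cauchy--Schwarz inequality give
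\begin{equation}\label{rec}
s_{k+2}\ge\lambda s_{k+1}-C\Big(\lambda s_{k+1}\;\E\sum\frac b{\log(b+1)}\Big)^{1/2}.
\end{equation}

Let $\nu_k$ be the expected number of blocks of generation $k\ge1$. The number of blocks below a pair of $S_{k-1}$ is at most the sum of the numbers of distinct values in its two lists. At most $3\lambda^{2/3}$ integers lie within distance $\lambda^{2/3}$ of $\lambda$, and an entry falls outside this range with probability at most $\lambda^{-1/3}$. Hence
\[
\nu_k\le6\lambda^{2/3}s_{k-1}+2\lambda^{-1/3}s_k .
\]
Treating the blocks with $b<\lambda^{1/4}$ separately, we also have
\[
\E\sum\frac b{\log(b+1)}\le\frac{4s_k}{\log\lambda}+2\lambda^{1/4}\nu_k .
\]

Now let $\lambda$ be large, and suppose that $s_k\ge\lambda s_{k-1}/2$ and $s_{k+1}\ge\lambda s_k/2$. This holds for $k=1$, by $s_1\ge\lambda-\sqrt\lambda$ and by \eqref{rec} with $k=0$. Then $\nu_k\le14\lambda^{-1/3}s_k$, so the last display is at most $5s_k/\log\lambda\le10s_{k+1}/(\lambda\log\lambda)$. Inserting this into \eqref{rec} gives
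\[
s_{k+2}\ge\big(\lambda-C/\sqrt{\log\lambda}\,\big)\,s_{k+1},
\]
with $C$ independent of $k$. In particular our supposition carries over to $k+1$. Since $a_n\ge s_n$, we conclude that $\gamma\ge\lambda-C/\sqrt{\log\lambda}$.
\end{proof}

\end{document}
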